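\documentclass{amsart}
\usepackage{amssymb}

\numberwithin{equation}{subsection}
\newtheorem{theor}{Theorem}[section]
\newtheorem{lemma}[theor]{Lemma}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\kk}{\mathbb{K}}
\newcommand{\ee}{\operatorname{e}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\aug}{\operatorname{aug}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\hot}{\mathbin{\hat\otimes}}

\begin{document}

\title{Primitive elements and the logarithms of Dehn twists}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Massuyeau and Turaev showed that a Fox pairing gives rise to automorphisms
of the Malcev completion of a group, and that for surfaces these
automorphisms include the Dehn twists. We give a short proof in the same
generality. The automorphisms are obtained from the coproduct of the square
of a primitive element, and a Dehn twist is recognized by differentiating
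its $n$-th power with respect to $n$.
\end{abstract}

\maketitle

\section{Introduction}

If $T$ is a unipotent matrix over $\QQ$, then the entries of $T^n$ are
polynomials in $n$, and their derivatives at $n=0$ are the entries of
$\log T$. This classical observation is useful whenever the powers of $T$
are as easy to write down as $T$ itself. Such is the case for a Dehn twist:
its $n$-th power makes a loop wind $n$ times around the twisting curve at
every crossing. We combine this observation with the formula
$$
\Delta(\ell^2)=\ell^2\otimes 1+2\,\ell\otimes \ell+1\otimes \ell^2,
$$
valid for a primitive element $\ell$ of a Hopf algebra, to reprove the main
result of G.~Massuyeau and V.~Turaev \cite{MT1}.

That result has two halves. Let $\pi$ be any group, $\kk\supset\QQ$ any
commutative ring, and $\hat A$ the completed group algebra of $\pi$ over
$\kk$. A Fox pairing in $\hat A$ associates a derivation $\sigma(a,-)$ with
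each $a\in\hat A$. The algebraic half \cite[Theorem~5.1]{MT1} asserts that,
for $k\in\kk$ and for a group-like element $\alpha$ with isotropic homology
class, the exponential $t_{k,\alpha}$ of $\sigma(k\log^2\alpha,-)$ is a Hopf
algebra automorphism of $\hat A$. Hence it acts on the Malcev completion of
$\pi$. The geometric half \cite[Theorem~8.3]{MT1} concerns the homotopy
intersection form of an oriented surface with boundary, compact or not. It
asserts that $t_{1/2,\alpha}$ is induced by the Dehn twist when $\alpha$ is
represented by a simple closed curve. These are
Theorems~\ref{algebraic} and~\ref{geometric} below.

The formula for the Dehn twist was discovered by N.~Kawazumi and Y.~Kuno
\cite{KK1}, who proved it for compact surfaces with connected boundary by
means of symplectic expansions. The proof in \cite{MT1} passes to a compact
subsurface, distinguishes separating from non-separating curves, and
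computes on adapted generators of $\pi$. The shortest earlier proof known to
us is the second proof of Kawazumi and Kuno \cite[Section~5.2]{KK2}, see
also \cite{KK3}. It reduces the formula to a computation in an annulus. For
this, the filtration, the completion and the form $\sigma$ are first
extended to fundamental groupoids, and a van Kampen theorem for groupoids is
applied.

Our proof differs from these in two places. In the algebraic half, we
evaluate $\sigma$ directly on $\ell^2$, where $\ell=\log\alpha$. Only the
middle term of $\Delta(\ell^2)$ contributes, and the theorem can be read off
from that term. This removes both the multiple sums by which $\sigma$ is
estimated in \cite[Lemma~2.3]{MT1} and the calculation with power series in
\cite[Lemma~5.3]{MT1}. In the geometric half, we differentiate the $n$-th
power of the Dehn twist on an arbitrary loop. The surface is never
decomposed, and there are no generators, cases or groupoids. Besides the
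elementary properties of $\hat A$, the only result we quote for these two
theorems is the existence of the homotopy intersection form \cite{Tu}, which
is needed to state the second one.

Several ingredients are borrowed. The definitions are those of \cite{MT1},
and so are the elementary identities for $\sigma$ and the passage from
coderivations to Hopf automorphisms. The use of the Leibniz rule to prove
nilpotency is found in \cite[Lemma~4.1]{MT1} and \cite[Section~1.3]{KK2}. An
expression of $\sigma$ through the coproduct is deduced in
\cite[Lemma~3.4]{MT1} from the estimates just mentioned, and Fox pairings
are treated in Hopf-algebraic terms in \cite{MT2}; here such an expression
comes first and yields the estimates. The action of a Dehn twist on a loop
is classical. It is recalled in \cite[Section~1.1]{KMT}, where $\sigma$ is
presented informally as its linearization. The family interpolating the
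powers of the twist is a formal counterpart of W.~Goldman's twist flows
\cite{Go}.

Sections~\ref{derived} and~\ref{twists} contain the algebraic half of the
proof and Section~\ref{dehn} the geometric half. Section~\ref{closed} is a
complement which recovers the version for surfaces without base point
\cite[Section~9]{MT1}. The results of \cite{MT1} on non-degenerate pairings,
on the invariance of the intersection form and on symplectic expansions are
neither used nor reproved.

\section{Fox pairings and primitive elements}\label{derived}

Throughout the paper, $\kk$ is a commutative ring containing $\QQ$, and
``linear'' means $\kk$-linear. In this section and the next one, $\pi$ is an
arbitrary group.

\subsection{The completed group algebra}
Set $A=\kk[\pi]$ and let $I$ be the kernel of the augmentation
$\aug:A\to\kk$. The algebra $\hat A=\varprojlim A/I^m$ is filtered, and
topologized, by the kernels $\hat A_m$ of its projections onto $A/I^m$. We
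put $\hat A_m=\hat A$ for $m\leq0$ and use the same letter for an element of
$A$ and its image in $\hat A$. Completing $A\otimes A$ along the ideals
$\sum_{i+j=m}I^i\otimes I^j$ gives $\hat A\hot\hat A$. The coproduct
$\Delta:\hat A\to\hat A\hot\hat A$ is the filtration-preserving algebra
homomorphism such that $\Delta(x)=x\hot x$ for $x\in\pi$; see
\cite[Appendix~A]{Qu}.

The span of $\pi$ is dense in $\hat A$, so that an identity between
continuous multilinear maps may be checked on $\pi$. A linear map from $A$
or $A\otimes A$ to $\hat A$ which lowers the filtration by a bounded amount
extends continuously to the completion, with the same bound.

We identify $H=H_1(\pi;\kk)$ with $I/I^2=\hat A_1/\hat A_2$ and write
$[a]\in H$ for the class of $a-\aug(a)$, where $a\in\hat A$. The
\emph{Malcev completion} $\hat\pi$ is the group of all
$\alpha\in1+\hat A_1$ with $\Delta(\alpha)=\alpha\hot\alpha$. An element
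$\ell\in\hat A_1$ is \emph{primitive} if
$\Delta(\ell)=\ell\hot1+1\hot\ell$. For $\alpha\in\hat\pi$, the element
$\log\alpha$ is primitive, since $\alpha\hot\alpha$ is the product of the
commuting elements $\alpha\hot1$ and $1\hot\alpha$. Moreover,
$[\log\alpha]=[\alpha]$.

\subsection{Conjugation}\label{conjugation}
The rule $v^x=x^{-1}vx$ for $x\in\pi$ extends linearly to a right action
$(v,u)\mapsto v^u$ of the algebra $A$ on itself. Since
$$
v^{x-1}=x^{-1}\big(v(x-1)-(x-1)v\big),
$$
the action of $I$ raises the filtration by one. We therefore obtain a
continuous right action of $\hat A$ on itself such that
\begin{equation}\label{action}
v^u\in\hat A_{i+j}\quad\text{for all } v\in\hat A_i,\ u\in\hat A_j.
\end{equation}
Clearly, $1^u=\aug(u)$. If $v$ is primitive, then so is $v^u$ for every
$u\in\hat A$, because the primitive elements form a closed submodule stable
under conjugation by $\pi$.

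\subsection{Fox pairings}
A \emph{Fox pairing} is a bilinear map $\rho:\hat A\times\hat A\to\hat A$
such that, for all $a,b,c\in\hat A$,
\begin{align}
\rho(ab,c)&=\rho(a,c)\aug(b)+a\rho(b,c),\label{left}\\
\rho(a,bc)&=\rho(a,b)c+\aug(b)\rho(a,c).\label{right}
\end{align}
These rules give $\rho(1,-)=\rho(-,1)=0$ and
$\rho(I^i,I^j)\subset\hat A_{i+j-2}$. The \emph{homological form}
$H\times H\to\kk$ and the \emph{derived form} $\sigma:A\times A\to\hat A$ of
$\rho$ are the bilinear maps given by
$$
[a]\cdot[b]=\aug\rho(a,b)\quad\text{and}\quad
\sigma(a,b)=b\,a^{\rho(a,b)}\qquad\text{for } a,b\in\pi.
$$
Neither form changes when $\rho$ is replaced by the continuous extension of
its restriction to $A\times A$, which is again a Fox pairing. So we assume,
without loss of generality, that
$\rho(\hat A_i,\hat A_j)\subset\hat A_{i+j-2}$ for all $i,j$. Then
$\aug\rho(a,b)=[a]\cdot[b]$ for all $a,b\in\hat A$.

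\begin{lemma}\label{key}
The form $\sigma$ extends continuously to $\hat A\times\hat A$. The
extension is a derivation in the second variable and satisfies
$\sigma(\hat A_i,\hat A_j)\subset\hat A_{i+j-2}$. For every primitive
$\ell\in\hat A$ and every $b\in\pi$,
\begin{equation}\label{square}
\sigma(\ell^2,b)=2\,b\,\ell^{\rho(\ell,b)}.
\end{equation}
\end{lemma}

\begin{proof}
For $a,b,c\in\pi$, the rule \eqref{right} gives
$$
\sigma(a,bc)=bc\,a^{\rho(a,b)c}+bc\,a^{\rho(a,c)}
=\sigma(a,b)\,c+b\,\sigma(a,c).
$$
Given $b\in\pi$, set $\omega_b(x\otimes y)=x^{\rho(y,b)}$. By
\eqref{action} and the equality $\rho(y,b)=\rho(y,b-1)$, this defines a map
$\omega_b:\hat A\hot\hat A\to\hat A$ lowering the filtration by at most one.
We have
\begin{equation}\label{coproduct}
\sigma(a,b)=b\,\omega_b(\Delta(a))
\end{equation}
for $a\in\pi$, hence for $a\in A$. Thus $\sigma(I^i,A)\subset\hat A_{i-1}$,
and the Leibniz rule yields $\sigma(I^i,I^j)\subset\hat A_{i+j-2}$.
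Consequently $\sigma$ extends as claimed, and \eqref{coproduct} holds for
all $a\in\hat A$. Taking $a=\ell^2$, we find
$$
b^{-1}\sigma(\ell^2,b)
=(\ell^2)^{\rho(1,b)}+2\,\ell^{\rho(\ell,b)}+1^{\rho(\ell^2,b)}.
$$
The first term vanishes because $\rho(1,b)=0$. The last term equals
$[\ell^2]\cdot[b]$ and vanishes because $\ell^2\in\hat A_2$.
\end{proof}

Suppose that $\ell=\log c$ with $c\in\pi$. Then $\ell=g(c-1)$ for some
$g\in1+(c-1)\hat A$, so that $\rho(\ell,b)=g\rho(c,b)$ by \eqref{left}.
Since $c$ commutes with $\ell$, we have $\ell^{c-1}=0$ and $\ell^g=\ell$. In
this case, \eqref{square} reads
\begin{equation}\label{loop}
\sigma(\log^2c,b)=2\,b\,(\log c)^{\rho(c,b)}\qquad\text{for } b,c\in\pi.
\end{equation}

\section{The twists as Hopf algebra automorphisms}\label{twists}

We fix a Fox pairing $\rho$ in $\hat A$ with derived form $\sigma$.

\subsection{The twists}
A linear endomorphism $f$ of $\hat A$ is \emph{weakly nilpotent} if it
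preserves the filtration and is nilpotent on each quotient
$\hat A_m/\hat A_{m+1}$. It is then nilpotent on each $\hat A/\hat A_m$, so
that $\ee^f$ and $\ee^{-f}$ are well-defined, mutually inverse and
filtration-preserving. An \emph{H-automorphism} of $\hat A$ is an algebra
automorphism which commutes with $\Delta$ and maps each $\hat A_m$ onto
itself. It restricts to an automorphism of $\hat\pi$.

\begin{theor}\label{algebraic}
Let $k\in\kk$ and let $\alpha\in\hat\pi$ satisfy $[\alpha]\cdot[\alpha]=0$.
Then $d=\sigma(k\log^2\alpha,-)$ is weakly nilpotent, and the twist
$t_{k,\alpha}=\ee^d$ is an H-automorphism of $\hat A$. In particular,
$t_{k,\alpha}(\hat\pi)=\hat\pi$. The twist acts on $H$ by
$h\mapsto h+2k([\alpha]\cdot h)[\alpha]$, and it is unchanged when $\alpha$
is inverted or conjugated in $\hat\pi$.
\end{theor}

\subsection{Proof of Theorem \ref{algebraic}}
Set $\ell=\log\alpha$. By Lemma~\ref{key}, the map $d$ is a
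filtration-preserving derivation and, for $b\in\pi$,
$$
d(b)=b\,p_b\qquad\text{where}\qquad p_b=2k\,\ell^{\rho(\ell,b)}.
$$
By \eqref{action}, the congruence
\begin{equation}\label{leading}
d(b)\equiv2k\,([\alpha]\cdot[b])\,\ell\pmod{\hat A_2}
\end{equation}
holds for $b\in\pi$, and therefore for all $b\in\hat A$. As
$[\alpha]\cdot[\ell]=0$, it implies that $d(\hat A)\subset\hat A_1$ and
$d^2(\hat A)\subset\hat A_2$. If $d^{m+1}$ is applied to a product of
$m\geq1$ elements of $I$, then in each term of the Leibniz expansion some
factor is differentiated at least twice. Such products span
$\hat A_m/\hat A_{m+1}$, so $d^{m+1}$ vanishes on this quotient. Hence $d$
is weakly nilpotent. The action of $\ee^d$ on $H$ is given by
\eqref{leading}.

Put $D=d\hot\id+\id\hot\, d$. By Section~\ref{conjugation}, the element $p_b$
is primitive, so that
$$
\Delta d(b)=bp_b\hot b+b\hot bp_b=D\Delta(b)\qquad\text{for } b\in\pi.
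$$
Thus $\Delta d=D\Delta$, that is, $d$ is a \emph{coderivation}. The Leibniz
rule reads $d\mu=\mu D$, where $\mu$ is the multiplication of $\hat A$.
Since $\ee^D=\ee^d\hot\ee^d$, these two identities exponentiate to
$$
\Delta\ee^d=(\ee^d\hot\ee^d)\Delta\qquad\text{and}\qquad
\ee^d\mu=\mu(\ee^d\hot\ee^d).
$$
So $\ee^d$ is an H-automorphism.

Finally, $\log^2(\alpha^{-1})=\log^2\alpha$. For $x,y,b\in\pi$, the rule
\eqref{left} gives
$$
\sigma(xy,b)=b\,(xy)^{\rho(x,b)}+b\,(yx)^{\rho(y,b)}=\sigma(yx,b).
$$
Hence $\sigma(xy,-)=\sigma(yx,-)$ for all $x,y\in\hat A$, which proves the
invariance under conjugation. \qed

\section{Dehn twists}\label{dehn}

In this section, $\Sigma$ is a connected oriented smooth surface, not
necessarily compact, with a base point $*\in\partial\Sigma$. We take
$\pi=\pi_1(\Sigma,*)$.

\subsection{The homotopy intersection form}
Paths are composed from left to right. The part of a path $\beta$ going from
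a point $p$ to a point $q$ is denoted $\beta_{pq}$, and an oriented closed
curve $C$ traversed from a point $p$ is denoted $C_p$.

Let $\kappa$ be a short arc of $\partial\Sigma$ which starts at $*$, runs
against the boundary orientation, and ends at a point $\bullet$. Given
$a,b\in\pi$, choose piecewise-smooth loops $\xi$ at $\bullet$ and $\beta$ at
$*$ such that $\kappa\xi\kappa^{-1}$ represents $a$ and $\beta$ represents
$b$. We require that they meet transversely in finitely many points, each
visited once by either loop. Set
$$
\eta(a,b)=\sum_{p\in\xi\cap\beta}\varepsilon_p(\xi,\beta)\;
\kappa\,\xi_{\bullet p}\,\beta_{p*}\ \in A.
$$
Here loops at $*$ stand for their classes in $\pi$, and
$\varepsilon_p(\xi,\beta)=\pm1$ is the sign of the frame formed by the
velocities of $\xi$ and $\beta$ at $p$. By \cite{Tu}, this sum depends only
on $a$ and $b$, and its bilinear extension to $A$ satisfies \eqref{left} and
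\eqref{right}. (We use the normalization of \cite[Section~7]{MT1}.) We let
$\rho$ be the continuous extension of $\eta$ to $\hat A$.

The homological form of $\rho$ counts crossings with signs, so every element
of $H$ is isotropic. If a closed curve $C$ is freely homotopic to
$c\in\pi$, then Theorem~\ref{algebraic} provides the \emph{generalized Dehn
twist} $t_{k,C}=t_{k,c}$, which depends neither on the choice of $c$ nor on
an orientation of $C$.

\subsection{The Dehn twist formula}
For a simple closed curve $C\subset\Int\Sigma$, let $T_C$ be the
right-handed Dehn twist about $C$. It is supported in an annulus around $C$,
and it makes an arc crossing this annulus turn right and go once around
before proceeding.

\begin{theor}\label{geometric}
For every simple closed curve $C\subset\Int\Sigma$, the automorphism of
$\hat A$ induced by $T_C$ is equal to $t_{1/2,C}$.
\end{theor}

We need the observation made at the beginning of the paper in the following
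form.

\begin{lemma}\label{interpolation}
Let $T$ and $d$ be endomorphisms of a $\kk$-module $V$. Suppose that for
each $v$ in a spanning subset of $V$ there is a polynomial $P_v\in V[s]$
such that
$$
P_v(n)=T^nv\ \text{ for all integers } n\geq0
\qquad\text{and}\qquad P_v'(0)=dv.
$$
Then $P_v(s)=\sum_{j\geq0}s^jd^jv/j!$. In particular, $T=\ee^d$.
\end{lemma}

\begin{proof}
By linearity, $P_v$ exists for all $v\in V$. Since $V$ is a $\QQ$-vector
space, an element of $V[s]$ is determined by its values at the non-negative
integers. Therefore $P_v(s+n)=P_{T^nv}(s)$ for all $n\geq0$. Differentiation
at $s=0$ gives $P_v'(n)=dT^nv=dP_v(n)$. Hence $P_v'=dP_v$, and Taylor's
formula gives the expression for $P_v$. Now set $s=1$.
\end{proof}

\subsection{Proof of Theorem \ref{geometric}}\label{proofgeometric}
Orient $C$ and join $\bullet$ to a point $q\in C$ by an embedded arc
$\gamma$ meeting $\partial\Sigma$ only at $\bullet$. Put
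$\xi=\gamma C_q\gamma^{-1}$, let $c\in\pi$ be the class of
$\kappa\xi\kappa^{-1}$, and set $d=\sigma(\frac12\log^2c,-)$.

Represent a given $b\in\pi$ by a loop $\beta$ which is in general position
with $C$ and misses $\gamma$. This is possible because crossings with
$\gamma$ can be pushed off over the endpoint $q$. Let $p_1,\dots,p_r$ be the
points of $C\cap\beta$ in the order in which $\beta$ meets them, and set
$$
\varepsilon_i=\varepsilon_{p_i}(C,\beta),\qquad
c_i=(\beta_{p_i*})^{-1}\,C_{p_i}\,\beta_{p_i*}\in\pi.
$$
By definition, $\eta(c,b)=\sum_i\varepsilon_ix_i$ where
$x_i=\kappa\gamma\,C_{qp_i}\beta_{p_i*}$. Since $x_i^{-1}cx_i=c_i$, Formula
\eqref{loop} becomes
\begin{equation}\label{sum}
d(b)=b\,(\varepsilon_1\log c_1+\cdots+\varepsilon_r\log c_r).
\end{equation}

Take the annulus supporting $T_C$ so thin that $\beta$ meets it in $r$
crossing arcs. Then $T_C^n$ inserts the loop $C_{p_i}^{n\varepsilon_i}$ into
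$\beta$ at each $p_i$. Thus, for all $n\geq0$,
\begin{equation}\label{product}
T_C^n(b)=\beta_{*p_1}C_{p_1}^{n\varepsilon_1}\beta_{p_1p_2}\cdots
C_{p_r}^{n\varepsilon_r}\beta_{p_r*}
=b\,c_1^{n\varepsilon_1}\cdots c_r^{n\varepsilon_r}.
\end{equation}
Fix $m\geq1$ and set $V=\hat A/\hat A_m$. As $\log c_i\in\hat A_1$, the
series
$$
P_b(s)=b\,\ee^{s\varepsilon_1\log c_1}\cdots\ee^{s\varepsilon_r\log c_r}
$$
reduces to a polynomial in $V[s]$. We have $P_b(n)=T_C^n(b)$ by
\eqref{product} and $P_b'(0)=d(b)$ by \eqref{sum}. Since $\pi$ spans $V$,
Lemma~\ref{interpolation} shows that $T_C=\ee^d$ on $V$. This holds for
every $m$, so $T_C=\ee^d=t_{1/2,C}$ on $\hat A$. \qed

\subsection{Remark}
Evaluating $P_b$ at $s=2k$ instead of $s=1$ computes all the twists about a
simple closed curve on all loops. In the notation of
Section~\ref{proofgeometric},
$$
t_{k,C}(b)=b\,\ee^{2k\varepsilon_1\log c_1}\cdots
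\ee^{2k\varepsilon_r\log c_r}\qquad\text{for every } k\in\kk.
$$
For $k=1/(2N)$, this is a closed formula for the $N$-th root of $T_C$
considered in \cite{MT1}.

\section{Surfaces without base point}\label{closed}

Now let $\Sigma$ be any connected oriented smooth surface. Its boundary may
be empty.

\subsection{The outer twists}
Choose a closed disk $B\subset\Int\Sigma$ and a point $*\in\partial B$. Set
$\pi=\pi_1(\Sigma,*)$ and $\pi_\circ=\pi_1(\Sigma\setminus\Int B,*)$, and
let $\hat A$ and $\hat A_\circ$ be the completed group algebras. We denote by
$j$ both the projection $\pi_\circ\to\pi$ and the induced map
$\hat A_\circ\to\hat A$. Let $\Out(\hat A)$ be the group of H-automorphisms
of $\hat A$ modulo conjugations by elements of $\hat\pi$. Transport along
paths canonically identifies the groups $\Out(\hat A)$ attached to different
base points.

\begin{theor}\label{outer}
Let $k\in\kk$, let $C$ be a closed curve in $\Sigma$, and let
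$c\in\pi_\circ$ be such that $j(c)$ is freely homotopic to $C$. The twist
$t_{k,c}$ of $\hat A_\circ$ descends to an H-automorphism of $\hat A$, whose
class $\tau_{k,C}\in\Out(\hat A)$ is independent of $c$, $B$ and $*$. If $C$
is simple, then $\tau_{1/2,C}$ is induced by $T_C$.
\end{theor}

The next lemma is \cite[Lemma~9.5]{MT1}, where it is derived from the
Baker--Campbell--Hausdorff formula. We use instead the familiar cocycle
attached to an inner perturbation of a derivation.

\begin{lemma}\label{inner}
Let $d$ be a weakly nilpotent derivation and coderivation of $\hat A$, let
$p\in\hat A$ be primitive, and set $d'(x)=d(x)+px-xp$. Then $d'$ is weakly
nilpotent, and there is $u\in\hat\pi$ such that
$\ee^{d'}(x)=u\ee^d(x)u^{-1}$ for all $x\in\hat A$.
\end{lemma}

\begin{proof}
Set $f(x)=d(x)+px$. Both $f$ and $d'$ agree with $d$ on each
$\hat A_m/\hat A_{m+1}$, so they are weakly nilpotent. As $f$ is a
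coderivation with values in $\hat A_1$, the element $u=\ee^f(1)$ lies in
$\hat\pi$. The identities $f(xy)=d'(x)y+xf(y)=f(x)y+xd(y)$ exponentiate to
$$
\ee^f(xy)=\ee^{d'}(x)\ee^f(y)=\ee^f(x)\ee^d(y).
$$
Applied to the products $x\cdot1$ and $1\cdot x$, they give
$\ee^{d'}(x)u=\ee^f(x)=u\ee^d(x)$.
\end{proof}

\subsection{Proof of Theorem \ref{outer}}
Let $\nu\in\pi_\circ$ be the class of $\partial B$, oriented as a boundary
component of $\Sigma\setminus\Int B$. Pushing $\nu$ into a collar, where it
crosses just the two ends of a based loop, we see that
$$
\eta(x,\nu)=\eta(\nu,x)=x-1\qquad\text{for all } x\in\pi_\circ.
$$
By \eqref{loop}, the derivation $\sigma(k\log^2c,-)$ sends $\nu$ to
$2k\nu(\log c)^{c-1}=0$. Modulo any term of the filtration, the kernel of
$j$ is the ideal generated by $\nu-1$. So this derivation descends to a
weakly nilpotent derivation and coderivation $d_c$ of $\hat A$, and
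$t_{k,c}$ descends to the H-automorphism $\ee^{d_c}$.

Any two choices of $c$ are related by inversions, conjugations and moves
$c\leftrightarrow c\nu$. Only the last move can affect $d_c$. By
\eqref{left}, we have $\eta(c\nu,x)=\eta(c,x)+c(x-1)$ for $x\in\pi_\circ$.
Writing $b=j(x)$ and $\ell=\log j(c)=\log j(c\nu)$, we deduce from
\eqref{loop} that
$$
d_{c\nu}(b)-d_c(b)=2k\,b\,\ell^{j(c)(b-1)}=2k(\ell b-b\ell).
$$
By Lemma~\ref{inner}, the class of $\ee^{d_c}$ in $\Out(\hat A)$ does not
depend on $c$.

Any two choices of $(B,*)$ are related by a diffeomorphism $\varphi$ of
$\Sigma$ isotopic to the identity. It carries the construction for $C$ to
the construction for the homotopic curve $\varphi(C)$, and it acts on
fundamental groups by transport along a path. Hence $\tau_{k,C}$ does not
depend on $(B,*)$. If $C$ is simple, we choose $B$ away from the support of
$T_C$ and apply Theorem~\ref{geometric} to $\Sigma\setminus\Int B$. \qed

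\begin{thebibliography}{KMT}

\bibitem[Go]{Go}
W. M. Goldman, \emph{Invariant functions on Lie groups and Hamiltonian flows
of surface group representations.} Invent. Math. 85 (1986), 263--302.

\bibitem[KK1]{KK1}
N. Kawazumi, Y. Kuno, \emph{The logarithms of Dehn twists.}
Quantum Topol. 5 (2014), 347--423.

\bibitem[KK2]{KK2}
N. Kawazumi, Y. Kuno, \emph{Groupoid-theoretical methods in the mapping
class groups of surfaces.} arXiv:1109.6479.

\bibitem[KK3]{KK3}
N. Kawazumi, Y. Kuno, \emph{The Goldman--Turaev Lie bialgebra and the
Johnson homomorphisms.} Handbook of Teichm\"uller theory, Vol.~V, 97--165,
Eur. Math. Soc., Z\"urich, 2016.

\bibitem[KMT]{KMT}
Y. Kuno, G. Massuyeau, S. Tsuji, \emph{Generalized Dehn twists in
low-dimensional topology.} arXiv:1909.09496.

\bibitem[MT1]{MT1}
G. Massuyeau, V. Turaev, \emph{Fox pairings and generalized Dehn twists.}
Ann. Inst. Fourier 63 (2013), 2403--2456. Statements are numbered as in
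arXiv:1109.5248.

\bibitem[MT2]{MT2}
G. Massuyeau, V. Turaev, \emph{Quasi-Poisson structures on representation
spaces of surfaces.} Int. Math. Res. Not. (2014), no.~1, 1--64.

\bibitem[Qu]{Qu}
D. Quillen, \emph{Rational homotopy theory.}
Ann. of Math. (2) 90 (1969), 205--295.

\bibitem[Tu]{Tu}
V. G. Turaev, \emph{Intersections of loops in two-dimensional manifolds.}
Mat. Sb. 106(148) (1978), 566--588.

\end{thebibliography}

\end{document}
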